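# A sharp criterion for singularity of Sobolev spaces on Laakso-type fractals and the Sierpiński gasket

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize when the Sobolev spaces $\mathscr F_{p_1}$ and $\mathscr F_{p_2}$ share a non-constant function, for all $1<p_1<p_2\le\infty$, on every Laakso-type space of Anttila, Eriksson-Bique and Shimizu and on the Sierpiński gasket. Here $\mathscr F_\infty$ is the space of Lipschitz functions. Outside an explicit degenerate family, this happens exactly when the graph of the $p$-walk dimension lies above its chord over $[p_1,p_2]$ and leaves it transversally. The intersection is then dense. On the gasket both outcomes occur. In particular, Lipschitz functions of finite energy are dense in the domain of the standard Dirichlet form, which disproves a conjecture of Murugan.

## 1. Introduction

A self-similar fractal typically carries one Sobolev space $\mathscr F_p$ for each $p\in(1,\infty)$, and these spaces need not be nested. Anttila, Eriksson-Bique and Shimizu [AES] found that on some Laakso-type fractals two of them have only the constants in common. They call this *singularity of Sobolev spaces*. We determine exactly when it happens, on all of their spaces and on the Sierpiński gasket. We start by looking at their main example from a different angle.

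**Example 1.1.** On the Laakso diamond the $p$-energy is comparable to both the supremum and the lower limit, as $r\to0$, of
$$
r^{-d_{w,p}}\int_X\frac1{\mu(B(x,r))}\int_{B(x,r)}|f(x)-f(y)|^p\,d\mu(y)\,d\mu(x). \tag{1.1}
$$
The $p$-walk dimension is $d_{w,p}=\log_4 6+(p-1)\log_4\big(2+4\cdot2^{-p/(p-1)}\big)$, a strictly convex function of $p$. Let $f\in\mathscr F_{p_1}\cap\mathscr F_{p_2}$ and $p_1<p<p_2$. By Hölder's inequality the double integral is $O(r^{\ell(p)})$, where $\ell$ is the chord of $d_{w,\cdot}$ over $[p_1,p_2]$. Since $\ell(p)>d_{w,p}$, the function $f$ has zero $p$-energy and is constant.

Our main result says that, up to borderline cases which we also decide, this is the only obstruction.

### 1.1. The criterion

Throughout, $X$ is the standard Sierpiński gasket or a Laakso-type space satisfying the standing hypotheses of [AES, Assumption 4.1]. Definitions are recalled in Section 2. We put $\mathscr F_\infty:=\operatorname{Lip}(X)$.

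Given $1<p_1<p_2\le\infty$, let $\ell$ be the affine function that agrees with $d_{w,p}$ at $p_1$ and $p_2$. If $p_2=\infty$, let $\ell(p):=d_{w,p_1}+p-p_1$. We call a Laakso-type space *flat* if, for some $p$, the gradient $|\nabla U_p|$ of the optimal potential on its generator takes only one non-zero value.

**Theorem 1.2.** *Let $X$ be the Sierpiński gasket or a non-flat Laakso-type space, and let $1<p_1<p_2\le\infty$. The following are equivalent.*

- **(a)** *$\mathscr F_{p_1}\cap\mathscr F_{p_2}$ contains a non-constant function.*
- **(b)** *$C(X)\cap\mathscr F_{p_1}\cap\mathscr F_{p_2}$ is dense in $C(X)$, in $\mathscr F_{p_1}$ and, if $p_2<\infty$, in $\mathscr F_{p_2}$.*
- **(c)** *There is $c>0$ such that*
$$d_{w,p}\ge\ell(p)+c\min\{p-p_1,\ p_2-p,\ 1\}\quad\text{for all }p\in(p_1,p_2).$$

*On a flat Laakso-type space, (b) holds for all $p_1,p_2$.*

On the gasket $d_{w,p}$ has no known closed form, but we can estimate it well enough to exhibit both behaviours.

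**Theorem 1.3.** *On the Sierpiński gasket the following hold.*

1. *$\mathscr F_2\cap\operatorname{Lip}(X)$ is dense in $\mathscr F_2$ and in $C(X)$.*
2. *There are arbitrarily large finite $p$ for which $\mathscr F_2\cap\mathscr F_p$ is dense in both $\mathscr F_2$ and $\mathscr F_p$.*
3. *If $1<p_1\le5/4$ and $2<p_2\le\infty$, then $\mathscr F_{p_1}\cap\mathscr F_{p_2}$ contains only constants.*

For Laakso-type spaces, write $\mathcal J_p$ for the optimal flow on the generator and $L$ for the length scaling factor.

**Corollary 1.4.** *Let $X$ be a non-flat Laakso-type space.*

1. *Singularity holds for all $1<p_1<p_2\le\infty$ if and only if $p\mapsto d_{w,p}$ is convex.*
2. *Singularity holds for $p_1,p_2$ if $p_2<\infty$ and $\mathcal J_{p_1}=\mathcal J_{p_2}$. It also holds if $p_2=\infty$ and $\sum_e|\mathcal J_{p_1}(e)|=L$.*

### 1.2. Earlier work

The closest result is [AES, Theorem 8.1]. It proves singularity when the optimal flows for $p_1$ and $p_2$ coincide, while the gradients of the optimal potentials differ and vanish on no edge. A variant for Lipschitz functions is in [AES, §8.4]. Corollary 1.4(2) contains both results and removes the non-vanishing hypothesis. Theorem 1.2 needs no hypothesis on the flows, and it settles the two examples left open in [AES, §8.6]; see Examples 6.1 and 6.2.

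The gasket is listed as open in [AES]. Murugan [Mu, §6.3] conjectured that its space $\mathscr F_2$ contains no non-constant Lipschitz function, and the conjecture is recorded as still open in [AA]. Theorem 1.3(1) disproves it. Kajino and Shimizu [KS] proved that on the gasket the energy measures for distinct exponents are always mutually singular. Theorem 1.3(2) shows that the Sobolev spaces behave differently.

Several ideas are borrowed. Comparing Besov exponents by Hölder's inequality is standard; see [Ba], and [Ya] for strict monotonicity properties of $d_{w,p}$. Studying harmonic functions along a random sequence of cells goes back to Kusuoka [Ku] and Hino [Hi]. For one-dimensional forms, [AA] relates the existence of Hölder functions to the pointwise dimension of an energy measure, which is similar in spirit to our drift condition. Our construction is an instance of the Bellman function method [NTV].

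### 1.3. Proof of Theorem 1.2 (Outline)

Consider a function with oscillation $t$ on a cell of generation $n$. For suitable constants $\kappa,\rho$, its two energies on that cell are at least of order $\kappa^n\hat t^{\,p_1}$ and $\kappa^n\hat t^{\,p_2}$, where $\hat t=\rho^nt$.

To build a function in both spaces we extend it from each generation to the next. The extension is $p_1$-harmonic where $\hat t$ is small and $p_2$-harmonic where $\hat t$ is large, and it uses intermediate exponents in between. Under (c) a Bellman function keeps the total cost bounded.

Conversely, the graph of $d_{w,p}$ cannot pass below the chord, as in Example 1.1. If it touches the chord at $p$, we follow $\log\hat t$ along a $p$-harmonic function. This is a random walk. Unless it drifts in the right direction, it makes arbitrarily large excursions, and one of the two energies blows up.

### 1.4. Organization of the paper

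Section 2 puts the two settings into a common language. Section 3 studies the random walk. Section 4 proves that (c) implies (b) and treats flat spaces. Section 5 proves that (a) implies (c). Section 6 contains the applications and what remains open.

## 2. Preliminary

In both settings $(X,d,\mu)$ is a compact Ahlfors regular space with $\mu(X)=1$. We write $W_n$ for the words of length $n$ over a finite alphabet $W_1$, and $|w|$ for the length of $w$. Each $w\in W_n$ gives an $L^{-n}$-Lipschitz map $F_w$ onto a *cell* $X_w$ of diameter $L^{-n}$. Any two distinct points $x,y$ lie in intersecting $n$-cells for some $n$ with $L^{-n}\le Cd(x,y)$.

The $p$-energy $\mathscr E_p$ has domain $\mathscr F_p$ and scaling constant $M_p$, and
$$d_{w,p}=\log(\#W_1/M_p)/\log L.$$
Constants $C,c>0$ may depend on $X$ and on the exponents under discussion.

### 2.1. Laakso-type spaces

The facts in this subsection are from [AES, §§3–7]. The generator is a finite connected multigraph $G_1=(V_1,E_1)$ with oriented edges $e=(e^+,e^-)$. It has two disjoint sets $I_\pm$ of vertices of degree one, each labelled bijectively by a set $I$, with $L:=\operatorname{dist}(I_+,I_-)\ge2$.

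The potential $U_p$ minimizes $\sum_e|\nabla U(e)|^p$ subject to $U=1$ on $I_+$ and $U=0$ on $I_-$. The minimum is $M_p$, and $\max|\nabla U_p|<1$. Every unit flow $\mathcal J$ from $I_+$ to $I_-$ satisfies
$$
\Big(\sum_e|\mathcal J(e)|^{p/(p-1)}\Big)^{1-p}\le M_p. \tag{2.1}
$$
Equality holds exactly for the optimal flow $\mathcal J_p$, and $|\mathcal J_p|=M_p^{-1}|\nabla U_p|^{p-1}$. It is assumed that $\mathcal J_p$ carries the same amount $\mathcal J_p(a)$ through the two vertices labelled $a\in I$.

Start from a single edge $(v_+,v_-)$ and repeatedly replace edges by copies of $G_1$. This gives graphs with vertex sets $V_n$ and edge sets $W_n=E_1^n$, whose limit is $X$. Each $v\in V_n$ has a *fiber* $\operatorname{Fib}(v)\subset X$, a copy of $I^{\mathbb N}$. Fibers are nested or disjoint, and their union is dense. Distinct $n$-cells meet exactly in the fibers of their common vertices.

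For $f\in C(X)$, let $V_{p,n}[f](v)$ be the average of $f$ over $\operatorname{Fib}(v)$ for the Bernoulli measure with weights $\mathcal J_p(a)$. Put $f_{p,w}:=V_{p,n}[f](w^+)-V_{p,n}[f](w^-)$ for $w\in W_n$. Then
$$
\mathscr E_p(f)=\lim_{n\to\infty}M_p^{-n}\sum_{w\in W_n}|f_{p,w}|^p,\qquad |f_{p,w}|\le\sum_{e\in E_1}|\mathcal J_p(e)|\,|f_{p,we}|, \tag{2.2}
$$
and the limit is non-decreasing. The inequality is the divergence theorem, as used in [AES, §4.2]. For every $f\in L^p(\mu)$, the energy $\mathscr E_p(f)$ is comparable to the supremum and to the lower limit of (1.1) [AES, Theorem 7.1].

### 2.2. The Sierpiński gasket

Here $d$ is Euclidean, $L=2$, $W_1=\{1,2,3\}$, and $F_s$ fixes the corner $x_s$. Let $H:=\mathbb R^3/\mathbb R(1,1,1)$ and $f_w:=(f(F_wx_i))_{i}\in H$. By [HPS], [CGQ] and [KS, §§2–3], there are $M_p\in(0,1)$ and a permutation invariant, strictly convex, differentiable norm $|\cdot|_p$ on $H$ such that (2.3) below holds and
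$$\mathscr E_p(f)=\lim_{n\to\infty}M_p^{-n}\sum_{w\in W_n}|f_w|_p^p .$$
The limit is non-decreasing, and $\mathscr F_p=\{f\in C(X):\mathscr E_p(f)<\infty\}$. We normalize $|(1,0,0)|_p=1$. The norm $|\cdot|_2$ is Euclidean and $M_2=3/5$.

For every $p$ we have $\frac34\operatorname{osc}u\le|u|_p\le\operatorname{osc}u$. For the upper bound, write $u$ as a positive combination of two indicator vectors. For the lower bound, the identity $3(1,0,0)=(1,-1,0)+(1,0,-1)$ in $H$ gives $|(1,-1,0)|_p\ge\frac32$. Now subtract from $u$ the vector obtained by swapping its largest and smallest entries.

### 2.3. Subdivisions

On a Laakso-type space let $H:=\mathbb R$, and let $|\cdot|_p$ be the absolute value. In both settings we write $|\cdot|:=|\cdot|_2$. A *subdivision* of $u\in H$ is a family $(u_s)_{s\in W_1}$ in $H$ of the following form.

- On a Laakso-type space, $u_e=U(e^+)-U(e^-)$, where $U:V_1\to\mathbb R$ equals $u$ on $I_+$ and $0$ on $I_-$.
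- On the gasket, $u_s(s)=u(s)$ and $u_s(i)=y_{si}$ for $i\ne s$, where $y_{si}=y_{is}$ are arbitrary values at the three midpoints.

Iterating gives subdivisions $(u_w)_{w\in W_n}$ *of depth $n$*, and iterating forever gives *trees*. Linear combinations of subdivisions are subdivisions of the corresponding linear combinations. We use three properties.

**(P1)** The minimum over all subdivisions of $u$ is
$$
\min\sum_s|u_s|_p^p=M_p|u|_p^p. \tag{2.3}
$$
The minimizer, called the *$p$-harmonic subdivision*, is unique and hence continuous in $u$. It satisfies $|u_s|_p\le c_p|u|_p$ with $c_p<1$.

**(P2)** Every $u$ has a subdivision with $L|u_s|\le|u|$ for all $s$. Take $U=u\min\{\operatorname{dist}(\cdot,I_-)/L,1\}$, or $y_{si}=\frac12(u(s)+u(i))$.

**(P3)** By the references above, $\mathscr F_p$ is reflexive and its continuous functions are dense in it. A continuous $f$ lies in $\mathscr F_p$ if all $f\circ F_s$ do. With $\operatorname{dev}(f):=\int|f-\int f\,d\mu|\,d\mu$, every $f\in\mathscr F_p$ satisfies
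$$
\mathscr E_p(f)=M_p^{-1}\sum_s\mathscr E_p(f\circ F_s),\qquad\operatorname{dev}(f)^p\le C\mathscr E_p(f).
$$
In particular, for every set $A$ of words none of which extends another,
$$
\sum_{w\in A}M_p^{-|w|}\operatorname{dev}(f\circ F_w)^p\le C\mathscr E_p(f). \tag{2.4}
$$

A continuous $f$ on the gasket has *boundary value* $u$ if $f_\emptyset=u$. On a Laakso-type space this means that $f$ is constant on $\operatorname{Fib}(v_+)$ and on $\operatorname{Fib}(v_-)$, with difference $u$.

**Lemma 2.1.** *Let $(u_w)$ be a tree with $|u_w|\le C\theta^{|w|}$, where $\theta<1$. There is $f\in C(X)$ such that each $f\circ F_w$ has boundary value $u_w$. For every $p$ it satisfies $\mathscr E_p(f)=\lim_nM_p^{-n}\sum_{w\in W_n}|u_w|_p^p$. If $\theta=1/L$, then $f$ is Lipschitz.*

*Proof.* Up to one additive constant, the tree prescribes consistent values on all vertices of the gasket, or on all fibers. By telescoping, the values prescribed in $X_w$ have oscillation at most $C\theta^{|w|}$. Intersecting cells share a vertex or a fiber. So the values extend to a Hölder function, which is Lipschitz if $\theta=1/L$. In the Laakso case $f$ is constant on fibers, so $f_{p,w}=u_w$ for every $p$. ∎

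For fixed $p$, let $h_u$ be the function given by the $p$-harmonic tree of $u$. Modulo constants it depends continuously on $u$, and $h_u\circ F_w=h_{u_w}$. By compactness of the unit sphere,
$$
\mathscr E_p(h_u)=|u|_p^p\le C\operatorname{dev}(h_u)^p. \tag{2.5}
$$
On a Laakso-type space, the continuous functions that have the form $h_u+\text{const}$ on every cell of some generation are dense in $\mathscr F_p$ [AES, §6.4].

**Lemma 2.2.**

1. *Let $\|\cdot\|$ be any norm on $H$. If every $u$ has a subdivision of depth $N$ with $\sum_w\|u_w\|^p\le\lambda\|u\|^p$, then $M_p^N\le\lambda$.*
2. *$M_p$ is continuous in $p$, and $L\le L^pM_p\le\#W_1$.*

*Proof.* By (2.3), the minimum of $\sum|u_w|_p^p$ at depth $n$ is $M_p^n|u|_p^p$. Iterating the given subdivisions and comparing norms yields (1).

For $r<p$, comparing $\ell^r$ and $\ell^p$ norms at depth $n\to\infty$ gives $M_p^{1/p}\le M_r^{1/r}\le(\#W_1)^{1/r-1/p}M_p^{1/p}$. This proves continuity. The upper bound follows from (1) and (P2). The lower bound is Hölder's inequality along a shortest path from $I_+$ to $I_-$, or along the $2^n$ cells on one side of the gasket with $n\to\infty$. ∎

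The next lemma is needed only for $p_2=\infty$.

**Lemma 2.3.** *Let $\eta>0$. For all large $P$, every $u$ with $|u|=1$ has a subdivision with*
$$\sum_s\exp\big(P(L|u_s|-1)\big)\le L^PM_P+\eta.$$
*On the gasket the right side can be replaced by $2+\eta$, and $2^pM_p\to2$ as $p\to\infty$.*

*Proof.* On a Laakso-type space take the $P$-harmonic subdivision. The numbers $t=L|u_s|$ satisfy $t^P\le\#W_1$. On this range $e^{P(t-1)}-t^P\to0$ uniformly as $P\to\infty$, which gives the claim.

On the gasket choose the representative with $\sum_iu(i)=0$, and put $y_{si}=\frac12(u(s)+u(i))+\xi_{si}/P$. For fixed $\xi$, uniformly in $u$,
$$P(2|u_s|-1)=3\sum_{i\ne s}u(i)\xi_{si}+O(1/P).$$
The map $\xi\mapsto(\sum_{i\ne s}u(i)\xi_{si})_s$ has determinant $\pm2u(1)u(2)u(3)$. If this is non-zero, the map attains the value $(0,0,-K)$ for any $K$. Otherwise, say, $u(3)=0$, and it attains this value at $\xi_{13}=-K/u(1)$, $\xi_{12}=\xi_{23}=0$.

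So for large $K$ the sum in the lemma is below $2+\eta$, for all large $P$ and on a neighbourhood of $u$. Compactness gives the claim, and $2\le2^PM_P$ by Lemma 2.2. Finally, $t^P\le e^{P(t-1)}$ and Lemma 2.2(1) give $2^PM_P\le2+\eta$. ∎

## 3. Chords and random walks

Fix $1<p_1<p_2\le\infty$. Define $\kappa,\rho>0$ by $\kappa\rho^p=L^{\ell(p)}/\#W_1$ for all $p$, and put
$$\gamma(p):=\kappa\rho^pM_p=L^{\ell(p)-d_{w,p}}.$$
Then $\gamma(p_i)=1$ whenever $p_i$ is finite, and $\rho=L$ if $p_2=\infty$. Condition (c) says that, for some $c>0$,
$$
\gamma(p)\le\exp\big(-c\min\{p-p_1,p_2-p,1\}\big)\quad\text{on }(p_1,p_2). \tag{3.1}
$$

### 3.1. Hölder's inequality

**Lemma 3.1.** *Let $f\in\mathscr F_{p_1}\cap\mathscr F_{p_2}$ and $p\in(p_1,p_2)$. If $\gamma(p)=1$, then $f\in\mathscr F_p$. If $\gamma(p)>1$, then $f$ is constant.*

*Proof.* Use Hölder's inequality, or the Lipschitz bound if $p_2=\infty$. On a Laakso-type space this shows that (1.1) is $O(r^{\ell(p)-d_{w,p}})$. On the gasket it shows that $\kappa^n\sum_{W_n}(\rho^n|f_w|)^p$ is bounded, that is, $M_p^{-n}\sum_{W_n}|f_w|_p^p=O(\gamma(p)^{-n})$. ∎

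### 3.2. The walk of a harmonic function

For the rest of this section, $X$ is the gasket or is non-flat. Fix $p\in(1,\infty)$ and $u$ with $|u|_p=1$, and let $(u_w)$ be the $p$-harmonic tree. By (2.3) there is a probability measure $\mathbb P_u$ on infinite words with
$$\mathbb P_u(w)=M_p^{-n}|u_w|_p^p\quad\text{for }w\in W_n.$$
Put $S_n:=\log(\rho^n|u_w|_p)$, where $w$ consists of the first $n$ letters. The directions $u_w/|u_w|_p$ form a Markov chain, and $S_n$ is an additive functional of it. For $r>1$,
$$
\kappa^n\sum_{w\in W_n}(\rho^n|u_w|_p)^r=\gamma(p)^n\,\mathbb E_u\big[e^{(r-p)S_n}\big]. \tag{3.2}
$$
For $\sigma=\pm1$, we call $(p,\sigma)$ *stable* if $\sup_u\mathbb E_u[\sigma S_N]<0$ for some $N$.

**Proposition 3.2.** *The increments of $S_n$ are bounded, uniformly in $u$. If $(p,\sigma)$ is not stable, there is $u$ such that, $\mathbb P_u$-almost surely,*
$$
\liminf_n\sigma S_n/n\ge0\quad\text{and}\quad\sup_n\sigma S_n=\infty. \tag{3.3}
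$$
*On a Laakso-type space this then holds for both $u=\pm1$.*

On the gasket we need a lemma, closely related to the comparison principles in [KS]. Let $j(u)\in\mathbb R^3$ be the gradient of $|u|_p^p$. Its entries sum to zero, and $\varphi(u):=\max_i|j(u)(i)|$ is comparable to $|u|_p^{p-1}$.

**Lemma 3.3.** *On the gasket, the $p$-harmonic subdivision of $u\neq0$ satisfies $0<\varphi(u_s)\le M_p\varphi(u)$ for all $s$. The second inequality is an equality for some $s$ and is strict for some $s$.*

*Proof.* Minimality in the midpoint values gives $j(u_s)(i)=-j(u_i)(s)$ for $i\ne s$. Hence there are $\alpha_1,\alpha_2,\alpha_3$ with
$$
j(u_1)=(\alpha_3-\alpha_1,\alpha_1,-\alpha_3),\quad j(u_2)=(-\alpha_1,\alpha_1-\alpha_2,\alpha_2),\quad j(u_3)=(\alpha_3,-\alpha_2,\alpha_2-\alpha_3).
$$
Varying $u(s)$ in (2.3) gives $M_pj(u)=(\alpha_3-\alpha_1,\alpha_1-\alpha_2,\alpha_2-\alpha_3)$.

By symmetry and strict convexity, $j(v)(i)-j(v)(k)$ has the same sign as $v(i)-v(k)$. So the numbers $y_{12}-y_{13}$, $y_{23}-y_{12}$, $y_{13}-y_{23}$ have the signs of $\alpha_1+\alpha_3$, $\alpha_1+\alpha_2$, $\alpha_2+\alpha_3$. The former three sum to zero, and the $\alpha_i$ are not all zero. Therefore $\min_i\alpha_i<0<\max_i\alpha_i$.

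It follows that at most one $\alpha_i$ vanishes, so $\varphi(u_s)>0$. It also follows that $|\alpha_i|<\max\alpha-\min\alpha=M_p\varphi(u)$. Thus $\varphi(u_s)\le M_p\varphi(u)$, with equality exactly when $|j(u)(s)|=\varphi(u)$. Three numbers with sum zero cannot all have the same non-zero absolute value. ∎

*Proof of Proposition 3.2.* On a Laakso-type space the increments are independent and identically distributed, with finitely many values. They are not constant, since $X$ is not flat. If $(p,\sigma)$ is not stable, then $\mathbb E[\sigma S_1]\ge0$, and (3.3) is classical.

Now consider the gasket. By Lemma 3.3 and compactness, the three transition probabilities are continuous and bounded below. So the increments are bounded, and the chain is Feller on a compact space.

Suppose $(p,\sigma)$ is not stable. For each $N$ choose a starting point with $\mathbb E[\sigma S_N]\ge0$, and average the laws of the first $N$ states. A weak limit is a stationary measure $\pi$ with $\lambda:=\mathbb E_\pi[\sigma S_1]\ge0$. Passing to an ergodic component, we may assume that $\pi$ is ergodic. Then $\sigma S_n/n\to\lambda$ almost surely, and we are done if $\lambda>0$.

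Assume $\lambda=0$. We claim that for every $u$ and $n$ there are words of length $n$ with $S_n\ge cn-C$ and words with $S_n\le-cn$. First, let
$$Z_n:=\log\frac{\varphi(u_w)}{M_p^n\varphi(u)}=(p-1)S_n-n\log(M_p\rho^{p-1})+O(1).$$
Lemma 3.3 gives $\mathbb E_\pi Z_n=n\,\mathbb E_\pi Z_1$ with $\mathbb E_\pi Z_1<0$. Hence $M_p\rho^{p-1}>1$. The lemma also provides a word with $Z_n=0$, and this word has $S_n\ge cn-C$.

Second, $-\log\mathbb P_u(w)=n\log(M_p\rho^p)-pS_n$. So the entropy of $\mathbb P_u$ on $W_n$ has $\pi$-average $n\log(M_p\rho^p)$, and $M_p\rho^p\le3$. Equality would make $\mathbb P_u$ uniform for $\pi$-almost every $u$. Then $S_n=0$ on all words, contrary to the first part. Thus $M_p\rho^p<3$, and any word with $\mathbb P_u(w)\le3^{-n}$ has $S_n\le-cn$. This proves the claim.

Consequently, for each $R$ and from any state, $\sigma S$ later rises by $R$ with probability at least some $\varepsilon_R>0$. Atkinson's theorem [At] states that the partial sums of a stationary ergodic sequence with mean zero satisfy $\liminf|S_n|=0$ almost surely. So the conditional probability of $\{\sup\sigma S_n\ge R-1\}$, given the past, is at least $\varepsilon_R$ infinitely often. By Lévy's zero-one law this event has probability one. Hence (3.3) holds for $\pi$-almost every $u$. ∎

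### 3.3. Stability and transversality

Say that $p$ *controls* $r$ if the supremum over $|u|_p=1$ of (3.2) tends to zero as $n\to\infty$. This supremum is submultiplicative in $n$ and continuous in $r$. Hence the set of $r$ controlled by $p$ is open. If $\gamma(p)<1$, then $p$ controls itself.

**Proposition 3.4.** *Suppose $\gamma(p)=1$. Then $(p,\sigma)$ is stable if and only if there is $c>0$ with $\gamma(p+\sigma t)\le e^{-ct}$ for all small $t>0$. In that case $p$ controls $p+\sigma t$ for all small $t>0$.*

*Proof.* Suppose $(p,\sigma)$ is stable. Since $S_N$ is bounded, $\sup_u\mathbb E_ue^{t\sigma S_N}\le e^{-cNt}$ for small $t>0$. By (3.2), $p$ controls $p+\sigma t$. The bound on $\gamma$ follows from Lemma 2.2(1).

Conversely, assume the bound on $\gamma$ and suppose that $(p,\sigma)$ is not stable. Take $u$ as in (3.3). Fix $K\ge1$, let $n$ be large, and put $r=p+\sigma K/n$. Let $(v_w)$ be the $r$-harmonic subdivision of $u$ of depth $n$, and put $D:=|v_w|_p/|u_w|_p$.

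By minimality of $(u_w)$, the function $t\mapsto\sum_w((1-t)|u_w|_p+t|v_w|_p)^p$ on $[0,1]$ is smallest at $t=0$. Differentiating there gives $\mathbb E_uD\ge1$. On the other hand, the norms $|\cdot|_r$ and $|\cdot|_p$ are uniformly comparable, so
$$\mathbb E_u\big[D^re^{(r-p)S_n}\big]\le\kappa^n\rho^{nr}\sum_w|v_w|_p^r\le C\gamma(r)^n\le Ce^{-cK},$$
with $C$ independent of $K$ and $n$.

On the event $G=\{\sigma S_n\ge-n/K\}$ we have $(r-p)S_n\ge-1$. Everywhere we have $(r-p)S_n\ge-CK$. Hölder's inequality on $G$ and on its complement gives
$$1\le\mathbb E_uD\le(Ce^{1-cK})^{1/r}+(Ce^{CK})^{1/r}\,\mathbb P_u(G^c)^{1-1/r}.$$
By (3.3), $\mathbb P_u(G^c)\to0$ as $n\to\infty$. Letting $n\to\infty$ and then $K\to\infty$ gives a contradiction. ∎

## 4. Construction of common Sobolev functions

The main step of this section is the following.

**Proposition 4.1.** *Let $X$ be the gasket or non-flat, and assume (c). Then every $u\in H$ is the boundary value of a continuous function in $\mathscr F_{p_1}\cap\mathscr F_{p_2}$.*

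Assume these hypotheses until the proposition is proved.

### 4.1. A barrier for the Lipschitz constant

**Lemma 4.2.** *Let $p_2=\infty$. There are $P>p_1$, $K>0$, $C$ and $\theta<1$ with the following property. For $T>0$ define*
$$\beta(u):=|u|^P(1-|u|/T)^{-K}\ \text{ if }|u|<T,\qquad\beta(u):=\infty\ \text{ otherwise}.$$
*Then every $u$ with $|u|<T$ has a subdivision with $|u_s|\le C|u|$ and $\kappa\sum_s\beta(Lu_s)\le\theta\beta(u)$.*

*Proof.* By (3.1), $\kappa L^PM_P\le e^{-c}$ for large $P$. So Lemma 2.3 gives $P>p_1$ and $\theta'<1$ such that every $u\ne0$ has a subdivision $(u_s')$ with
$$\kappa\sum_se^{\zeta_s}\le\theta',\qquad\zeta_s:=P(L|u'_s|/|u|-1).$$
In particular $-P\le\zeta_s\le\log(1/\kappa)$. Let $(u''_s)$ be the subdivision from (P2), and put
$$t=\frac{|u|}T,\qquad\tau=\frac{P(1-t)}{P(1-t)+Kt},\qquad u_s=\tau u_s'+(1-\tau)u_s''.$$
Then $L|u_s|\le|u|(1+\tau\zeta_s/P)$. By the choice of $\tau$,
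$$1-L|u_s|/T\ge(1-t)\big(1-(1-\tau)\zeta_s/K\big),$$
which is positive for large $K$. Therefore
$$\frac{\beta(Lu_s)}{\beta(u)}\le e^{\tau\zeta_s}\Big(1-\frac{(1-\tau)\zeta_s}K\Big)^{-K}=(1+o(1))e^{\zeta_s}$$
as $K\to\infty$, uniformly in $u$ and $T$. ∎

### 4.2. The Bellman function

We first choose finitely many exponents
$$p_1=r_0<r_1<\dots<r_m,\qquad m\ge2,$$
where $r_m=p_2$ if $p_2<\infty$, and $r_m=P$ from Lemma 4.2 otherwise. If $r_j\in\{p_1,p_2\}$, put $b_j(u)=|u|_{r_j}^{r_j}$ and $\theta_j=1$. For the other $j$ put $b_j(u)=|u|^{r_j}$ and $\theta_j=\frac12$.

**Lemma 4.3.** *One can choose the $r_j$, exponents $q_0,\dots,q_{m-1}$ and a depth $N$ so that the $q_k$-harmonic subdivision of depth $N$ of any $u$ satisfies $|u_w|\le|u|/2$ and*
$$
\kappa^N\sum_{w\in W_N}b_j(\rho^Nu_w)\le\theta_jb_j(u)\quad\text{for }j=k,\ k+1. \tag{4.1}
$$

*Proof.* By (3.1) and Proposition 3.4, $q_0:=p_1$ controls some $r_1>p_1$, as close to $p_1$ as we like. If $p_2<\infty$, then $q_{m-1}:=p_2$ likewise controls some $r_{m-1}\in(r_1,p_2)$.

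It remains to divide the compact interval $[r_1,r_{m-1}]$, or $[r_1,P]$ if $p_2=\infty$. Each of its points has $\gamma<1$, and so controls a neighbourhood of itself. By the Lebesgue number lemma, we can divide it so finely that consecutive points $r_k,r_{k+1}$ are controlled by a common exponent $q_k$.

For large $N$ this gives the inequalities with $\theta_j=\frac12$, and (P1) gives $|u_w|\le|u|/2$. The inequalities with $\theta_j=1$ are equalities, by (2.3). ∎

*Proof of Proposition 4.1.* Let $\Lambda$ be large. Put $a_0=1$ and $a_{j+1}=a_j\Lambda^{-j(r_{j+1}-r_j)}$, and define
$$B:=\sum_{j=0}^ma_jb_j.$$
If $p_2=\infty$, replace $b_m$ in this sum by the barrier $\beta$ with $T=\Lambda^m$. We claim that every $u$ with $B(u)<\infty$ has a subdivision of depth $N$ with
$$
\kappa^N\sum_{w\in W_N}B(\rho^Nu_w)\le B(u). \tag{4.2}
$$

Let $u\ne0$, and let $k$ be the integer nearest to $\log|u|/\log\Lambda$. Truncate $k$ to the range $0\le k\le m-1$ if $p_2<\infty$, and to $0\le k\le m$ if $p_2=\infty$. We have
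$$\frac{a_{j+1}|u|^{r_{j+1}}}{a_j|u|^{r_j}}=\Big(\frac{|u|}{\Lambda^j}\Big)^{r_{j+1}-r_j}.$$
Hence the terms of $B(u)$ with $j<k$ are $o(1)$ times the $k$-th term, and those with $j>k+1$ are $o(1)$ times the $(k+1)$-st. Here $o(1)\to0$ as $\Lambda\to\infty$, uniformly in $u$.

If $k\le m-1$, use the $q_k$-harmonic subdivision. It multiplies each term by at most a constant independent of $\Lambda$, and the terms $k$ and $k+1$ obey (4.1). If there are terms with $j<k$, then $\theta_k=\frac12$. If there are terms with $j>k+1$, then $\theta_{k+1}=\frac12$. So the gains absorb the losses once $\Lambda$ is large.

When $p_2=\infty$, the vectors $u$ and $\rho^Nu_w$ in this case have norm $O(\Lambda^{m-1/2})$. On them $\beta=(1+o(1))b_m$, which is harmless because $\theta_m=\frac12$.

If $k=m$, apply Lemma 4.2 $N$ times. The last term is multiplied by at most $\theta^N<1$. The others, which are $o(1)$ times the last, grow by a bounded factor. This proves (4.2).

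By homogeneity it suffices to treat $|u|\le1$. Apply (4.2) successively to the vectors $\rho^{|w|}u_w$. We obtain a tree with
$$\kappa^n\sum_{w\in W_n}B(\rho^nu_w)\le B(u)\quad\text{whenever }N\text{ divides }n.$$
For finite $p_i$ we have $\kappa\rho^{p_i}=M_{p_i}^{-1}$, so $M_{p_i}^{-n}\sum_{W_n}|u_w|_{p_i}^{p_i}$ is bounded along these $n$. If $p_2<\infty$, then $|u_w|\le C2^{-|w|/N}$. If $p_2=\infty$, the finiteness of the barrier gives $|u_w|\le CTL^{-|w|}$. Lemma 2.1 provides the required function. ∎

### 4.3. Density

The next lemma holds for flat spaces too.

**Lemma 4.4.** *Suppose every $u\in H$ is the boundary value of a function in $\mathscr D:=C(X)\cap\mathscr F_{p_1}\cap\mathscr F_{p_2}$. Then $\mathscr D$ is dense in $C(X)$, and in $\mathscr F_p$ for every finite $p\in[p_1,p_2]$ with $\gamma(p)=1$.*

*Proof.* By Lemma 3.1, $\mathscr D\subset\mathscr F_p$. Choose a linear map $u\mapsto f_u\in\mathscr D$ such that $f_u$ has boundary value $u$.

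Let $g\in C(X)$, and write $g_w=g_{p,w}$ in the Laakso case. Let $g^{(n)}$ agree with $g$ on the vertices of generation $n$, or with $V_{p,n}[g]$ on the fibers, and satisfy $g^{(n)}\circ F_w=f_{g_w}+\text{const}$ for $w\in W_n$.

Then $g^{(n)}\in\mathscr D$ by (P3). If $p_2=\infty$, we also use that a continuous function is Lipschitz when its oscillation on every cell $X_v$ is $O(L^{-|v|})$. Moreover $g^{(n)}\to g$ uniformly, and
$$\mathscr E_p(g^{(n)})\le CM_p^{-n}\sum_{w\in W_n}|g_w|_p^p\le C\mathscr E_p(g).$$
If $g\in\mathscr F_p$, reflexivity shows that $g^{(n)}\to g$ weakly in $\mathscr F_p$. By Mazur's lemma $g$ lies in the closure of $\mathscr D$. Continuous functions are dense in $\mathscr F_p$, so we are done. ∎

Proposition 4.1 and Lemma 4.4 prove that (c) implies (b).

*Proof of Theorem 1.2 for flat spaces.* Suppose $|\nabla U_p|$ has a single non-zero value $\lambda$. The equation of $r$-harmonicity for $U_p$ then does not depend on $r$. So $U_r=U_p$ for all $r$, and $M_r$ is a constant multiple of $\lambda^r$. Lemma 2.2(2) forces $\lambda=1/L$. Thus the function $h_1$ is the same for all exponents, lies in every $\mathscr F_r$, and is Lipschitz by Lemma 2.1. Lemma 4.4 gives (b). ∎

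## 5. Singularity of Sobolev spaces

In this section $X$ is the gasket or is non-flat. Since (b) clearly implies (a), it remains to show that (a) implies (c).

### 5.1. Contact with the chord

**Proposition 5.1.** *Assume (a), and let $p\in[p_1,p_2]$ be finite with $\gamma(p)=1$. If $p<p_2$, then $(p,+1)$ is stable. If $p>p_1$, then $(p,-1)$ is stable.*

*Proof.* Put $(\sigma,r)=(+1,p_2)$ in the first case and $(\sigma,r)=(-1,p_1)$ in the second. Suppose $(p,\sigma)$ is not stable, and take $u$ as in (3.3). We first show that
$$
\mathscr E_p(h_u)\le C\mathscr E_p(f-h_u)\quad\text{for all }f\in\mathscr F_{p_1}\cap\mathscr F_{p_2}, \tag{5.1}
$$
with $C$ independent of $f$. Note that $f\in\mathscr F_p$ by Lemma 3.1.

Let $A$ be the set of words of positive probability at which $\sigma S_n$ first exceeds $R$. By (3.3), $\sum_{w\in A}\mathbb P_u(w)=1=\mathscr E_p(h_u)$. By (2.5), every $w\in A$ satisfies at least one of
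$$|u_w|_p\le C\operatorname{dev}((f-h_u)\circ F_w),\qquad|u_w|_p\le C\operatorname{dev}(f\circ F_w).$$
By (2.4), the words of the first kind have total probability at most $C\mathscr E_p(f-h_u)$.

If $r<\infty$, a word of the second kind and of length $n$ satisfies
$$\mathbb P_u(w)=\kappa^ne^{pS_n}\le e^{-|r-p|R}\kappa^ne^{rS_n}\le Ce^{-|r-p|R}M_r^{-n}\operatorname{dev}(f\circ F_w)^r.$$
So these words have total probability at most $Ce^{-|r-p|R}\mathscr E_r(f)$. If $r=\infty$, such a word satisfies $e^R<L^n|u_w|_p\le C\operatorname{Lip}(f)$, so there are none for large $R$. Letting $R\to\infty$ proves (5.1).

On a Laakso-type space, (5.1) extends by homogeneity to all $u\in\mathbb R$. Let $f\in\mathscr F_{p_1}\cap\mathscr F_{p_2}$, and let $g$ be continuous and of the form $h_u+\text{const}$ on each $n$-cell. Applying (5.1) in each cell and summing gives $\mathscr E_p(g)\le C\mathscr E_p(f-g)$. Such functions $g$ are dense in $\mathscr F_p$, so $\mathscr E_p(f)=0$. This contradicts (a).

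On the gasket, let $f$ be a non-constant function in the intersection. Some $f\circ F_w$ has a non-zero boundary value, and the permutations of that value span $H$. The Sobolev spaces are invariant under the symmetries of $X$. So Lemma 4.4 applies, and the intersection is dense in $\mathscr F_p$. Then (5.1) gives $\mathscr E_p(h_u)=0$, a contradiction. ∎

Assume (a). By Lemma 3.1, $\gamma\le1$ on $(p_1,p_2)$. The pairs $(p,+1)$ and $(p,-1)$ cannot both be stable, as one sees from the Markov property at a common multiple of the two times. Proposition 5.1 therefore gives $\gamma<1$ on $(p_1,p_2)$.

Propositions 5.1 and 3.4 give (3.1) near each finite endpoint. Since $\gamma$ is continuous, this proves (c) when $p_2<\infty$.

### 5.2. Contact at infinity

The following lemma completes the proof of Theorem 1.2.

**Lemma 5.2.** *If $p_2=\infty$ and (a) holds, then $\limsup_{p\to\infty}\gamma(p)<1$.*

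*Proof.* On the gasket, Lemmas 2.2 and 2.3 give $\gamma(p)\to2\kappa\le\gamma(p_1+1)<1$.

On a Laakso-type space, suppose $\gamma(p)\to1$ along a sequence $p\to\infty$. That is, $L^pM_p\to1/\kappa$. Along a subsequence, the flows $\mathcal J_p$ converge to a unit flow $\mathcal J$, and the probability vectors $\nu_p:=M_p^{-1}|\nabla U_p|^p$ converge to some $\nu$. Since
$$|\mathcal J_p|=L\,(L^pM_p)^{-1/p}\nu_p^{1-1/p},$$
we have $|\mathcal J|=L\nu$.

Pairing $\mathcal J_p$ with the potential in (P2) gives $\sum_e|\mathcal J_p(e)|\ge L$. Equivalently, $p\log\sum_e\nu_p(e)^{1-1/p}\ge\log(L^pM_p)$. In the limit,
$$-\sum_e\nu(e)\log\nu(e)\ge\log(1/\kappa).$$

Choose letters $e_1,e_2,\dots$ independently with law $\nu$, and put $Y_n:=\sum_{i\le n}\log(\kappa/\nu(e_i))$. This walk has non-negative mean. It is not identically zero. Otherwise $|\mathcal J|=L\kappa$ on exactly $1/\kappa$ edges and $\mathcal J=0$ elsewhere. This gives equality in (2.1) at $p_1$, so $\mathcal J=\mathcal J_{p_1}$ and $X$ is flat. Hence $\sup_nY_n=\infty$ almost surely.

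Let $f\in\mathscr F_{p_1}$ be Lipschitz and non-constant. The fiber measures converge weakly along our subsequence, so $f_{p,w}\to f_{\infty,w}$, a difference of two fiber averages. Some $f_{\infty,w}$ is non-zero, since otherwise the uniformly continuous function $f$ would be constant. Replacing $f$ by $f\circ F_w$, we may assume $|f_{\infty,\emptyset}|=2\delta>0$.

By (2.2), $D_n:=L^n|f_{\infty,e_1\dots e_n}|$ is a submartingale. It is bounded by $\operatorname{Lip}(f)$. Let $\tau$ be the first time at which $Y_n\ge R$. Optional stopping gives $\mathbb P(D_\tau\ge\delta)\ge c$, with $c$ independent of $R$.

Consider a stopping word $w$ of length $n$ with $D_n\ge\delta$. The function $L^nf\circ F_w$ is $\operatorname{Lip}(f)$-Lipschitz and has oscillation at least $\delta$. Ahlfors regularity gives $\operatorname{dev}(f\circ F_w)\ge cL^{-n}$, and so
$$M_{p_1}^{-n}\operatorname{dev}(f\circ F_w)^{p_1}\ge c\kappa^n\ge ce^R\,\mathbb P(w).$$
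Summing with (2.4) gives $\mathscr E_{p_1}(f)\ge ce^R$ for every $R$, a contradiction. ∎

## 6. Applications

Put $\psi(p):=\log(L^pM_p)$. This is a bounded continuous function, and $\log\gamma$ is $\psi$ minus its chord. For $p_2=\infty$ the chord is the constant $\psi(p_1)$.

### 6.1. Laakso-type spaces

*Proof of Corollary 1.4.* (1) If $d_{w,p}$ is convex, then $\psi$ is concave and bounded, hence non-decreasing. So (c) fails for every pair, including $p_2=\infty$.

If $d_{w,p}$ is not convex, it exceeds its chord $\ell_0$ somewhere on some interval $[a,b]$. For small $c>0$ the open set
$$\{p\in(a,b):d_{w,p}>\ell_0(p)+c(p-a)(b-p)\}$$
is non-empty. On one of its components $(p_1,p_2)$ we have $d_{w,p}\ge\ell(p)+c(p-p_1)(p_2-p)$, so (c) holds.

(2) Let $G(s):=\log\sum_e|\mathcal J_{p_1}(e)|^{1+s}$. This is strictly convex because $X$ is not flat. By (2.1),
$$\log M_p\ge\chi(p):=-(p-1)\,G\big(1/(p-1)\big),$$
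with equality at $p_1$. The function $\chi$ is strictly concave. If $\mathcal J_{p_1}=\mathcal J_{p_2}$, equality also holds at $p_2$, so $\gamma>1$ on $(p_1,p_2)$.

If instead $G(0)=\log L$, then
$$\chi(p)+p\log L=\log L-(p-1)\big(G(1/(p-1))-G(0)\big)$$
is strictly increasing. So $\gamma>1$ on $(p_1,\infty)$. Lemma 3.1 applies in both cases. ∎

We now treat the two undecided examples of [AES, §8.6].

**Example 6.1.** Add to the generator of the Laakso diamond an edge joining its two middle vertices. By symmetry this edge carries no flow, so $\mathcal J_p$ is the same as on the diamond for every $p$. Corollary 1.4(2) gives singularity for all $1<p_1<p_2\le\infty$.

**Example 6.2.** Let the generator consist of three pieces in series: an edge, then an edge in parallel with a path of length two, then an edge. Here $L=3$, and with $t=p-1$,
$$M_p=\big(2+(1+2^{-t})^{-1/t}\big)^{-t}.$$
The answer depends on the pair. We have $3^pM_p=3.375$ at $p=2$, while $3^pM_p<3.3$ at $p=5/4$ and at $p=3$. So $\mathscr F_{5/4}\cap\mathscr F_3$ contains only constants.

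On the other hand, $\psi=\log3+\frac132^{-t}+O(|4^{-t}|)$ for complex $t$ with large real part. Cauchy's estimates give $\psi'<0<\psi''$ for $p\ge p_0$. Hence the intersection is dense whenever $p_0\le p_1<p_2\le\infty$.

### 6.2. The Sierpiński gasket

Recall that $2^2M_2=12/5$. Theorem 1.3 rests on the following estimate.

**Proposition 6.3.** *On the gasket, $2^pM_p\le\frac{12}5-\frac1{100}\big(\frac12-\frac1p\big)$ for all $p\ge2$.*

*Proof.* Put $t=1/p$. We apply Lemma 2.2(1) with the Euclidean norm and the linear subdivision
$$y_{ik}=\big(\tfrac12-\tfrac t5\big)(u(i)+u(k))+\tfrac{2t}5u(l),\qquad\{i,k,l\}=\{1,2,3\}.$$
The map $u\mapsto2u_1$ has the orthogonal eigenvectors $(1,0,0)$ and $(0,1,-1)$, with eigenvalues $a=1+0.4t$ and $b=1-1.2t$. The other two maps are its conjugates by rotations. So for $|u|=1$ there is an angle $\vartheta$ with
$$z_s:=|2u_s|^2=\frac{a^2+b^2}2+\frac{a^2-b^2}2\cos\Big(\vartheta+\frac{2\pi s}3\Big).$$

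The first two symmetric functions of the $z_s$ do not depend on $\vartheta$, and $z_1z_2z_3$ is an increasing affine function of $\cos3\vartheta$. The derivative of $\sum_sz_s^{p/2}$ with respect to this product is the second divided difference of $\frac p2z^{p/2-1}$ at $z_1,z_2,z_3$. It is non-negative for $p\ge4$ and non-positive for $2\le p\le4$. The maximum is therefore attained at $\cos3\vartheta=1$ in the first case and at $\cos3\vartheta=-1$ in the second. This gives
$$
2^pM_p\le\begin{cases}(1+0.4t)^p+2(1-1.6t+1.12t^2)^{p/2},&p\ge4,\\[2pt](1-1.2t)^p+2(1+0.48t^2)^{p/2},&2\le p\le4.\end{cases}
$$

Let $p\ge4$ and $x=1.6t\le0.4$. The function $(e^{-x}-1+x)/x^2$ is decreasing and exceeds $7/16$ at $x=0.4$. Hence $1-1.6t+1.12t^2=1-x+\frac7{16}x^2\le e^{-x}$, and
$$2^pM_p\le e^{0.4}+2e^{-0.8}<2.391.$$
This is enough, since the claimed bound is at least $2.395$.

Let $2\le p\le4$, and call the two terms $g_1(t)$ and $g_2(t)$, for $t\in[\frac14,\frac12]$. Their sum at $t=\frac12$ is $12/5$. So it suffices to show that $g_1'+g_2'\ge0.01$. First,
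$$\frac{g_2'}{g_2}=\frac{0.48}{1+0.48t^2}-\frac{\log(1+0.48t^2)}{2t^2}\ge\frac{0.48}{1.12}-0.24=\frac{33}{175}.$$
Thus $g_2\ge g_2(\frac14)=2.1218$ and $g_2'>0.4$. Second, with $x=1.2t\le0.6$,
$$-g_1'=1.44\,(1-x)^{p-1}\,\frac{x+(1-x)\log(1-x)}{x^2}.$$
The last factor is a power series with positive coefficients, and it is less than $0.65$ at $x=0.6$. Also
$$(1-x)^{p-1}=\Big(1-\frac1p\Big)^{p-1}\Big(1-\frac{0.2}{p-1}\Big)^{p-1}\le\frac12e^{-0.2}<0.41.$$
Hence $-g_1'<0.39$, as required. ∎

*Proof of Theorem 1.3.* By Proposition 6.3, $g(p):=\psi(2)-\psi(p)\ge c\min\{p-2,1\}$ for $p\ge2$. This is condition (c) for the pair $(2,\infty)$, and (1) follows.

For (2), fix $R>2$ and choose $\varepsilon>0$ so that $g(p)>\varepsilon\log(p-1)$ on $(2,R]$. Since $g$ is bounded, there is a first $p_2>R$ at which equality holds. On $[2,p_2]$ the function $\varepsilon\log(p-1)$ has the same chord as $g$, and its second derivative is bounded above by a negative constant. So (c) holds for the pair $(2,p_2)$.

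For (3), $M_{p_1}<1$ gives $2^{p_1}M_{p_1}<2^{5/4}<12/5$. Thus $\psi(p_1)<\psi(2)$. If $p_2$ is finite, also $\psi(p_2)<\psi(2)$ by Proposition 6.3. In either case $\gamma(2)>1$, and Lemma 3.1 applies. ∎

### 6.3. Open problems

On the gasket, Theorem 1.2 reduces the problem for every pair of exponents to the shape of $\psi$. We have not determined that shape completely.

**Question 6.4.** Is $\mathscr F_p\cap\operatorname{Lip}(X)$ dense in $\mathscr F_p$ on the gasket for every $p\ge2$?

For the standard Sierpiński carpet, the subject of [MS, Problem 10.7], we obtain only a partial answer. The energy there is again described by (1.1) [MS, Theorem 1.4], so Lemma 3.1 remains valid. Testing (1.1) with a coordinate function and with the indicator of the left half gives $d_{w,p}\ge\max\{p,\log_34\}$. Hence
$$\ell(2)-2\ge\frac{p_2-2}{p_2-p_1}\,(\log_34-p_1),$$
and the right side tends to $\log_34-1$ as $p_1\to1$ and $p_2\to\infty$. On the other hand, $d_{w,2}<1+\log_34$ by [CCQ, Lemma 5.1]. So singularity holds on the carpet whenever $p_1$ is close enough to $1$ and $p_2$ is large enough.

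Our other arguments use finite-dimensional boundary values and do not carry over.

**Question 6.5.** Does Theorem 1.2 hold on the Sierpiński carpet? Is $p\mapsto d_{w,p}$ convex there?
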